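\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[small]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\def\pg{{\tt pg}}

\begin{document}

\title{Tight bounds on the number of\\ non-crossing graphs with curved edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many labeled graphs can be drawn without crossings on $n$ given
points in the plane when the edges are curves. An exponential upper bound is known for
straight edges, and for polylines with a bounded number of bends.

(i) We prove an exponential upper bound for circular arcs, and more generally for
algebraic arcs of bounded degree.

(ii) We determine the base of the exponential up to a constant factor. If every edge
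consists of at most $t$ arcs of algebraic curves of degree at most $d$, and
$td^2\le n$, then the maximum number of graphs lies between $(c\,td^2)^n$ and
$(C\,td^2)^n$, for absolute constants $c,C>0$.

(iii) The upper bound is an instance of a bound $(C\,tv)^n$ that depends on the family
of arcs only through a VC-dimension $v$. It also shows that on every point set,
almost all perfect matchings require $td^2=\Omega(n)$.
\end{abstract}

\medskip
\hspace{0.1in}
\textbf{\small Keywords:}
{\small Non-crossing graph, circular arc, algebraic curve, point-set embedding,
planar separator, VC-dimension.}

\section{Introduction}

Fix a set $P$ of $n$ points in the plane; collinearities are allowed.
A {\em non-crossing drawing} of a simple graph $G=(P,E)$ represents each edge by a
Jordan arc between its endpoints, so that no arc has a point of $P$ in its interior
and two arcs meet only at a common endpoint. Let $\pg_{t,d}(P)$ be the number of edge
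sets $E$ that have such a drawing in which every edge is a concatenation of at most $t$
arcs, each lying on an algebraic curve of degree at most $d$.
Put $\pg_{t,d}(n)=\max_{|P|=n}\pg_{t,d}(P)$.
Straight edges correspond to $t=d=1$, polylines to $d=1$, and circular arcs are
covered by $t=1$, $d=2$. We write $O(f)^n$ and $\Omega(f)^n$ for bounds of the form
$(Cf)^n$ and $(cf)^n$ with absolute constants, and $\Theta(f)^n$ when both hold.
Since there are $2^{O(n)}$ unlabeled planar graphs on $n$ vertices~\cite{T84}, we always
have $\pg_{t,d}(n)=O(n)^n$.

In 1982, Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ACNS82} proved that with straight
edges the count is only exponential. The bases of this and related exponentials
are still being improved. For instance, the maximum number of triangulations is
$\Omega(9.08^n)$~\cite{RW23} and $O(27.28^n)$~\cite{GSS26}, and that of spanning trees
is $O(88.77^n)$~\cite{MSTW26}.

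Much less is known once an edge may choose its route. Pach and Wenger~\cite{PW01}
showed that every planar graph on $P$ can be drawn with $O(n)$ bends per edge, and that
for points in convex position a random matching needs $\Omega(n^2)$ bends in total.
For convex position, Gordon~\cite{G12} encoded the graphs that can be drawn with
$O(tn)$ bends by $n\log_2t+O(n)$ bits. He later proved that on any point set almost all
planar graphs need $\Omega(n^2)$ bends~\cite{G14}.
The work closest to ours is that of Francke and T\'oth~\cite{FT17}. They extended the
theorem of~\cite{ACNS82} to polylines, by proving
$\pg_{t,1}(n)=2^{\Theta(n\log(t+1))}$ for $t\le n$. They also showed that it does not
extend to arbitrary $x$-monotone edges.

This leaves open the case of curves of bounded complexity, the simplest being circular
arcs; see~\cite{EEK07} for algorithmic work on such drawings. The argument
of~\cite{ACNS82} needs a single prescribed curve for each pair of points. Counting sign
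patterns in the $O(n)$ parameters of a drawing gives only $n^{O(n)}$. Nor can one simply
pass to polylines, since a circular arc with many points close to it on both sides
is not homotopic to a polyline with few bends. We are not aware of any earlier bound
better than $O(n)^n$, even for circular arcs. In this paper we settle the question for all
$t$ and $d$; see Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Edges} & \textbf{Earlier bound} & \textbf{This paper}\\
\hline\hline
one segment & $2^{\Theta(n)}$~\cite{ACNS82} & \\
\hline
$t$ segments & $2^{\Theta(n\log(t+1))}$~\cite{FT17}; see also~\cite{G12,G14}
 & $\Theta(t)^n$\\
\hline
one circular arc & $O(n)^n$ & $2^{O(n)}$\\
\hline
$t$ graphs of polynomials of degree $d$ & $O(n)^n$ & $\Theta(td)^n$\\
\hline
$t$ algebraic arcs of degree $d$ & $O(n)^n$ & $\Theta(td^2)^n$\\
\hline
\end{tabular}
\caption{The maximum number of non-crossing graphs on $n$ points. The last column
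follows from Theorem~\ref{thm:main}; the bases are assumed to be at most $n$.\label{tab}}
\end{center}
\vspace{-\baselineskip}
\end{table}

\paragraph{Our results.}
\begin{itemize}
\item[(I)] A set of $n$ points that admits $\Omega(\min\{n,td^2\})^n$ non-crossing
forests (Theorem~\ref{thm:lower}).
\item[(II)] For a family of arcs of dimension $v$ (defined below), the unions of faces of
plane graphs with $m$ edges have VC-dimension $O(mv)$ (Theorem~\ref{thm:faces}).
The general bound for Boolean combinations has an extra factor $\log m$, which would
carry over to our final estimate.
\item[(III)] With $t$ such arcs per edge, any $n$ points admit $O(tv)^{n/2}$ non-crossing
perfect matchings and $O(tv)^n$ non-crossing graphs
(Theorems~\ref{thm:match} and~\ref{thm:graphs}).
\item[(IV)] Algebraic arcs of degree $d$ have dimension $O(d^2)$. Hence
$\pg_{t,d}(n)=\Theta(\min\{n,td^2\})^n$ (Theorem~\ref{thm:main}).
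\end{itemize}

The upper bound splits a drawing recursively along curves that have a short description and
meet few edges. Obtaining such curves from a sample and a planar separator is a technique
of Adamaszek, Har-Peled, and Wiese~\cite{AHW19}, which was applied to the approximate
counting of triangulations in~\cite{KLS18}. Recursive separators were used to encode
polyline drawings in~\cite{G12}. We do not optimize constants.

\subsection{Preliminaries}

\paragraph{Notations and conventions.}
An {\em arc} is a semialgebraic Jordan arc. A {\em plane graph} is a finite set of arcs,
its edges, that meet only at common endpoints. Its {\em faces} are the components of the
complement of their union. A family $\Gamma$ of arcs is {\em admissible} if it contains all
segments and is closed under taking subarcs. A graph on $P$ is {\em $(\Gamma,t)$-drawable}
if it has a non-crossing drawing in which each edge consists of at most $t$ arcs of
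$\Gamma$. All implied constants are absolute.

\paragraph{Shadows.}
To avoid degenerate cases, write $p^+=p+(\eta,\eta')$ for a point $p$, where $\eta>0$ is
sufficiently small and $\eta'>0$ is sufficiently small in terms of $\eta$.
Given finitely many arcs, $p^+$ lies on none of them, and the upward vertical ray from
$p^+$ meets them only in proper crossings. By semialgebraicity, neither the number of
crossings with each arc nor the face containing $p^+$ depends on the choice of
$\eta,\eta'$. We say that $p$ {\em belongs to} that face.

The {\em shadow} of an arc $\alpha$ is the set of points $p$ such that the upward ray from
$p^+$ crosses $\alpha$ an odd number of times. The {\em dimension} of $\Gamma$ is the
VC-dimension of its shadows. This is the largest size of a set $Q$ that is {\em shattered}:
every subset of $Q$ is the intersection of $Q$ with the shadow of some $\alpha\in\Gamma$.
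Counting crossings modulo 2 gives two properties.
\begin{itemize}
\item[(a)] Remove from the plane $\alpha$ and the vertical lines through its endpoints.
Each remaining component is contained in the shadow of $\alpha$ or disjoint from it.
\item[(b)] Let $U$ be a set of bounded faces of a plane graph. The set of points that
belong to a face in $U$ is the symmetric difference of the shadows of those edges that
have $U$ on exactly one side.
\end{itemize}

\paragraph{Known results.}
Besides B\'ezout's theorem, we use the following.
\begin{itemize}
\item[(F1)] A set system of VC-dimension at most $v$ induces at most
$\sum_{i\le v}\binom qi\le(e(1+q/v))^v$ subsets on any $q$ elements~\cite{S72}.
\item[(F2)] Given a set system of VC-dimension at most $4$ on a finite set $X$, and
$0<\eps\le 1/2$, some $R\subseteq X$ of size $O(\eps^{-1}\log\eps^{-1})$ meets every set of
the system that has more than $\eps|X|$ elements~\cite{HW87}.
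\item[(F3)] A planar graph with a dominating set of size $m$ has treewidth
$O(\sqrt m)$~\cite{ABF02}. Hence, for any nonnegative node weights, one can delete
$O(\sqrt m)$ nodes so that each remaining component has at most half of the total
weight~\cite{RS86}.
\item[(F4)] For any $q$ points in the plane and any integer $r\ge1$, there is a nonzero
polynomial $g$ of degree at most $r$ such that $\{g\ne0\}$ has $O(r^2)$ components, each
containing $O(q/r^2)$ of the points~\cite{GK15,KMS12}.
\end{itemize}

\section{Lower bound on the maximum number of non-crossing graphs}

Our construction starts from a straight-line drawing whose vertices have the right
$x$-coordinates, and corrects the $y$-coordinates by a homeomorphism.

\begin{theorem}\label{thm:lower}
The set $P=\{(i,i^d):1\le i\le n\}$ satisfies
$\pg_{t,d}(P)=\Omega(\min\{n,td^2\})^n$.
\end{theorem}

Call a tree on $\{1,\dots,s\}$ {\em increasing} if every $i>1$ has exactly one smaller
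neighbor. There are $(s-1)!$ such trees.

\begin{lemma}\label{lem:tree}
For every increasing tree and all $x_1<\dots<x_s$ there are $y_1=0,y_2,\dots,y_s$ such that
the straight-line drawing with vertex $i$ at $(x_i,y_i)$ is non-crossing.
\end{lemma}
\begin{proof}
Root the tree at $1$. By induction, draw the subtree of the $j$th child of the root with
that child at height $0$. The child is the leftmost point of this drawing, so we can add
the horizontal edge from it to $(x_1,0)$. Apply the map
$(x,y)\mapsto(x,\delta y+j(x-x_1))$. For small $\delta>0$ the image lies in the wedge with
apex $(x_1,0)$ and slopes between $j-\frac13$ and $j+\frac13$. These wedges share only
their apex.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Put $b=d(d+1)/2$. Take $s\le tb$ consecutive points $p_i=(x_i,x_i^d)$ of $P$, and a
non-crossing straight-line drawing of some graph with vertices $(x_i,y_i)$. We transfer
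this drawing to $p_1,\dots,p_s$.

Choose $a_0<\dots<a_t$ with $a_0<x_1$ and $x_s\le a_t$, so that each interval
$(a_{j-1},a_j]$ contains at most $b$ of the $x_i$. Define a continuous function $H$ on
$[a_0,a_t]\times\RR$ by $H(a_0,y)=0$ and
\[ H(x,y)=H(a_{j-1},y)+(x-a_{j-1})\,h_j(x,y)\qquad (a_{j-1}\le x\le a_j), \]
where $h_j$ is a polynomial of degree at most $d-1$. On each of the $t$ slabs, $H$ is a
polynomial of degree at most $d$. On the curve $y=x^d$, the $b$ monomials of degree at
most $d-1$ become distinct powers of $x$. By Descartes' rule of signs, a nontrivial
combination of them has fewer than $b$ positive roots. So $h_j$ can take arbitrary values at
any $b$ points of $P$, and we may choose $h_1,\dots,h_t$ in turn so that $H(p_i)=y_i$ for all $i$.

On the compact set $B=\{(x,y):a_0\le x\le a_t,\ |y-x^d|\le1\}$ let
\[ \Phi(x,y)=\bigl(x,\;H(x,y)+\lambda(y-x^d)\bigr). \]
For large $\lambda$, the second coordinate is strictly increasing in $y$ on $B$, and
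$\Phi(B)$ contains the straight-line drawing. Then $\Phi$ is a homeomorphism onto its
image, and $\Phi(p_i)=(x_i,y_i)$. The preimage of the drawing is therefore a non-crossing
drawing on $p_1,\dots,p_s$, contained in the slab $x_1\le x\le x_s$. The preimage of an edge
on the line $y=\mu x+\nu$ is $x$-monotone and satisfies
$H(x,y)+\lambda(y-x^d)=\mu x+\nu$. It thus consists of at most $t$ algebraic arcs of degree at
most $d$.

Now let $k=\min\{n,tb\}$, and divide $P$ into groups of consecutive points with sizes
between $k/3$ and $k$. By Lemma~\ref{lem:tree}, every increasing tree can be drawn on each
group, and different groups use disjoint slabs. Since $(s-1)!\ge(s/(2e))^s$, we obtain at
least $(k/(6e))^n$ forests. \qed

\paragraph{Remark.}
Let $P$ be any point set with distinct $x$-coordinates. The same proof works with $b=d$ and
$\Phi(x,y)=(x,y+H(x))$, where $H$ is a continuous piecewise polynomial of degree at most $d$
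chosen so that $\Phi(p_i)=(x_i,y_i)$. It gives $\Omega(\min\{n,td\})^n$ forests whose edges
consist of at most $t$ graphs of polynomials of degree at most $d$.

\section{Upper bound for the number of subsets cut out by faces}

In this section and the next, $\Gamma$ is an admissible family of finite dimension $v$.
A subset of a point set $Q$ is {\em cut out} by a plane graph if it consists of the points
of $Q$ that belong to some chosen set of faces. Let $T(m,q)$ be the maximum, over all $Q$ of
size $q$, of the number of subsets cut out by plane graphs with at most $m$ edges, all in
$\Gamma$.

\begin{theorem}\label{thm:faces}
Plane graphs with at most $m$ edges in $\Gamma$ can cut out all subsets of $Q$ only if
$|Q|=O(mv)$. Moreover, $\ln T(m,q)=O(\sqrt{mvq})$.
\end{theorem}

We need a separator lemma whose bound does not depend on the shapes of the edges. A plane
graph is {\em framed} if three of its edges form a straight-line triangle that has all
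other edges in its interior.

\begin{lemma}\label{lem:sep}
Let $K$ be a framed plane graph with $m$ edges, and let $X$ be a set of at least two, and
finitely many, marked points inside the frame. For all but finitely many directions $u$, there
is a set $Z$ consisting of $O(\sqrt m)$ edges of $K$ and $O(\sqrt m)$ open segments parallel to
$u$, called walls, with the following properties.
\begin{itemize}
\item[{\rm(i)}] The walls are disjoint from $K$, from $X$, and from each other. Their
endpoints lie on edges in $Z$.
\item[{\rm(ii)}] The components of $\RR^2\setminus Z$ can be divided into two classes, each
containing at most $\frac23|X|$ marked points.
\end{itemize}
\end{lemma}
\begin{proof}
Choose coordinates in which $u$ is vertical. Call a point {\em critical} if it is marked, a
vertex of $K$, or a local extremum of $x$ on an edge. The graph $K$ lies on an algebraic curve.
Such a curve contains finitely many lines, and has finitely many singular points, bitangents,
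and tangents through a given point. So, after excluding finitely many directions, no edge contains
a vertical segment, and the critical points are finite in number and have distinct
$x$-coordinates.

Draw a vertical line between every two consecutive critical points. The graph $K$ divides
these lines into open pieces, and the bounded pieces are our candidate walls. Together with $K$,
they divide the interior of the frame into open {\em cells}. Each slab between the lines contains
one critical point $z$. Within the slab, $K$ consists of $x$-monotone curves, each of which runs
across the slab or from $z$ to one side. Hence every cell is bounded by at most three
candidate walls and by portions of at least one and at most four edges.

Form a graph $H$ whose nodes are the cells and the edges of $K$. Join two cells if they share
a candidate wall, and join each cell to the edges that bound it along a curve. The graph $H$
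is planar. Indeed, it arises from the barycentric subdivision of the map formed by $K$ and the
candidate walls, by contractions and deletions. The $m$ edges of $K$ form a dominating set of $H$.
Assign each marked point to one node whose closure contains it. By (F3), there is a set $S$ of
$O(\sqrt m)$ nodes such that each component of $H-S$ receives at most $|X|/2$ marked points.
Let $Z$ consist of the frame, the edges in $S$, and all edges and candidate walls that bound a
cell in $S$. Then (i) holds.

A cell in $S$ is a component of $\RR^2\setminus Z$, and it contains at most one marked point.
Consider a point $y\notin Z$ inside the frame and outside these cells. None of the nodes whose
closure contains $y$ is in $S$. Going around $y$, we see that these nodes induce a connected
subgraph of $H$. So $y$ determines a component of $H-S$, and this component is locally
constant in $y$. Consequently every component of $\RR^2\setminus Z$ contains at most $|X|/2$
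marked points. If some component contains at least $|X|/3$, take it as the first class.
Otherwise add components to the first class until it holds at least $|X|/3$ marked points or
none is left. This proves (ii).
\end{proof}

We regard $Z$ as a plane graph, by subdividing its edges at the endpoints of the walls.

\paragraph{Proof of Theorem~\ref{thm:faces}.}
By (b), a subset cut out by a plane graph with at most $b$ edges is, up to complement, a
symmetric difference of $b$ shadows. (The empty set is the shadow of a vertical segment.)
For $0<\theta\le1$ and $x\ge 0$ we have $\ln(1+x)\le\theta x+\ln(1/\theta)$. So (F1) gives
\begin{equation}\label{eq:crude}
\ln T(b,q)\le 1+bv\bigl(1+\ln(1/\theta)\bigr)+\theta bq.
\end{equation}
We fix a large constant $m_0$, then a large constant $A\ge1$, and show by induction on
$m\ge m_0/4$ that for all $q$,
\begin{equation}\label{eq:ind}
\ln T(m,q)\le Av\bigl(m-m^{3/4}\bigr)+q\Bigl(\frac12-m^{-1/8}\Bigr).
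\end{equation}
For $m_0/4\le m\le m_0$ this follows from~\eqref{eq:crude} with $b=m$ and $\theta=1/(4m_0)$.

Let $m>m_0$, and suppose that $Y\subseteq Q$ is cut out by a plane graph $K$ with at most $m$
edges in $\Gamma$. Mark an interior point of each edge, add arbitrary marks to reach a total of
$m$, and add a large frame. Lemma~\ref{lem:sep} gives a plane graph $Z$ with at most
$b=O(\sqrt m)$ edges, all in $\Gamma$, and two classes $U_1,U_2$ of faces of $Z$. Let $Q_i$ be
the set of points of $Q$ that belong to a face in $U_i$.

By (i), an edge of $K$ that is not part of $Z$ has its interior in a single face of $Z$. Let
$K_i$ consist of $Z$ and the edges of $K$ inside the faces in $U_i$. A face of $K_i$ that lies
in a face in $U_i$ is disjoint from $K$, and so lies in a face of $K$. Therefore $Y\cap Q_i$ is
cut out of $Q_i$ by $K_i$.

Each $K_i$ has at most $2m/3+b$ edges, and together they have at most $m+2b$. As $m_0$ is large,
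there are integers $m_1,m_2$ such that $K_i$ has at most $m_i$ edges and
\[ m/4\le m_i\le 3m/4,\qquad m\le m_1+m_2\le m+2b. \]
The set $Y$ is determined by $Q_1$, $Y\cap Q_1$, and $Y\cap Q_2$. Hence
\begin{equation}\label{eq:rec}
T(m,q)\le m^2\,T(b,q)\,\max T(m_1,q_1)\,T(m_2,q_2),
\end{equation}
where the maximum is over such $m_1,m_2$ and over $q_1+q_2=q$.
We have $m_1^{3/4}+m_2^{3/4}\ge m(3m/4)^{-1/4}\ge1.07\,m^{3/4}$ and
$m_i^{-1/8}\ge1.03\,m^{-1/8}$. By induction, and since $2b\le0.02\,m^{3/4}$, the logarithm of
the maximum in~\eqref{eq:rec} is smaller than the right side of~\eqref{eq:ind} by at least
\[ 0.05\,Av\,m^{3/4}+0.03\,q\,m^{-1/8}. \]
On the other hand,~\eqref{eq:crude} with $\theta=m^{-3/4}$ gives
$\ln(m^2T(b,q))=O(v\sqrt m\ln m+q\,m^{-1/4})$. For large $m_0$ this is less than the last
displayed quantity, which proves~\eqref{eq:ind}.

Since $T$ is monotone in $m$, we get $\ln T(m,q)\le O(mv)+q/2$ for all $m\ge1$. As
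$\ln2>1/2$, the equality $T(m,q)=2^q$ forces $q\le D$ for some integer $D=O(mv)$. For $q\ge D$, (F1)
now gives $\ln T(m,q)\le D(1+\ln(1+q/D))\le2\sqrt{Dq}$. For $q<D$ we have
$\ln T(m,q)\le q\le\sqrt{Dq}$. \qed

\section{Upper bounds for the numbers of non-crossing matchings and graphs}

\subsection{Matchings}

We give a matching $M$ the weight $(tv)^{-|M|}$. The weights offset most of the cost of
listing the edges that are lost when a point set is split in two.

\begin{theorem}\label{thm:match}
Let $k=tv$. For every set $Q$ of $q$ points,
\[ W(Q):=\sum_M k^{-|M|}\le e^{O(q)}, \]
where the sum is over all $(\Gamma,t)$-drawable matchings on $Q$, perfect or not.
In particular, $Q$ has $O(tv)^{q/2}$ perfect matchings that are $(\Gamma,t)$-drawable.
\end{theorem}

The first step is a standard use of planarity to bound a VC-dimension.

\begin{lemma}\label{lem:vc}
Let $M$ be a finite set of pairwise disjoint arcs and let $u$ be a direction. For each open
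segment parallel to $u$, consider the set of arcs of $M$ that it meets. These sets form a
system of VC-dimension at most $4$.
\end{lemma}
\begin{proof}
Suppose that five arcs are shattered. For each pair of them, some segment meets this pair and
none of the other three. It contains a subsegment that joins the two arcs and whose interior
avoids all five. Such an interior is a component of a line parallel to $u$ with the five arcs
removed. Hence the ten interiors are pairwise disjoint. Contracting the five arcs yields a
planar drawing of $K_5$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:match}.}
Put $x=q/k$, and let $x_0$ be a large constant. There are at most $q^{2i}/i!$ matchings with
$i$ edges on $Q$, so their total weight is at most $(qx)^i/i!$. Thus
\begin{equation}\label{eq:base}
W(Q)\le e^{qx}\le e^{x_0q}\qquad\text{if } x\le x_0.
\end{equation}

Assume that $x>x_0$, and fix a drawing of a matching $M$ and a frame around it and $Q$. Choose a
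direction $u$ for which Lemma~\ref{lem:sep}, with $X=Q$, applies to the frame together with any
subset of $M$. By Lemma~\ref{lem:vc} and (F2) with $\eps=1/x$, there is a set $R\subseteq M$ of
$O(x\log x)$ edges such that every open segment parallel to $u$ that avoids $R$ meets at most
$q/x=k$ edges of $M$.

Apply Lemma~\ref{lem:sep} to $R$ and the frame. The resulting set $Z$ consists of
$O(\sqrt{x\log x})=O(x^{2/3})$ edges and walls. Let $Q_1$ and $Q_2$ be the sets of points of $Q$
that belong to the two classes of faces. This partition has three properties.

\smallskip\noindent{\em It is balanced.}
A point of $Q$ on $Z$ is an endpoint of an edge in $Z$. There are $O(x^{2/3})=O(qx^{-1/3})$
such points, so $|Q_i|\le3q/4$ if $x_0$ is large.

\smallskip\noindent{\em It cuts few edges.}
An edge of $M$ that is not in $Z$ and meets no wall lies in one face of $Z$. So at most
$J=C_1kx^{2/3}=C_1qx^{-1/3}$ edges of $M$ join $Q_1$ to $Q_2$, for a constant $C_1\ge1$.

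\smallskip\noindent{\em It comes from a short list.}
The set $Q_1$ is cut out by a plane graph with $O(tx^{2/3})$ edges in $\Gamma$. By
Theorem~\ref{thm:faces}, the number of sets $Q_1$ that arise from all drawings on $Q$ is at most
\[ \exp O\Bigl(\sqrt{kx^{2/3}q}\Bigr)=\exp O\bigl(qx^{-1/6}\bigr). \]

The matching $M$ is determined by $Q_1$, by its edges between $Q_1$ and $Q_2$, and by the
matchings that it induces on $Q_1$ and on $Q_2$. The last two are $(\Gamma,t)$-drawable. Since
$J\le qx$, the total weight of all possible sets of edges between $Q_1$ and $Q_2$ is at most
\[ \sum_{i\le J}\frac{(qx)^i}{i!}\le\Bigl(\frac{qx}J\Bigr)^J\sum_{i\ge0}\frac{J^i}{i!}
=\Bigl(\frac{eqx}J\Bigr)^J\le\exp O\bigl(qx^{-1/3}\ln x\bigr)\le\exp O\bigl(qx^{-1/6}\bigr). \]
Write $w(q)=\max_{|Q|=q}\ln W(Q)$. We have shown that for $q>x_0k$,
\[ w(q)\le C_2\,q\,(k/q)^{1/6}+\max\{w(q_1)+w(q_2):\ q_1+q_2=q,\ q_1,q_2\le3q/4\}, \]
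with a constant $C_2$. Unfold this recurrence until all sizes are at most $x_0k$. For each
subproblem of size $q'>x_0k$, charge $C_2(k/q')^{1/6}$ to each of its points. The sizes of the
successive subproblems containing a point decrease by a factor of at least $4/3$. Hence the
point pays at most $C_2\sum_{j\ge0}(3/4)^{j/6}=O(1)$. By~\eqref{eq:base}, the final subproblems
contribute at most $x_0$ per point. Thus $w(q)=O(q)$. \qed

\subsection{Arbitrary graphs}

We pass from graphs to matchings by splitting vertices, as was done for straight edges
in~\cite{SW06,MSTW26}. Doing so for all edges would triple the exponent. We therefore do it only
for a spanning forest, and record the other edges as non-crossing chords, as in~\cite{T84}.

\begin{theorem}\label{thm:graphs}
If $\Gamma$ is admissible and has dimension $v$, then every set of $n$ points admits
$O(tv)^n$ graphs that are $(\Gamma,t)$-drawable.
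\end{theorem}
\begin{proof}
Fix one drawing of each of the finitely many drawable graphs on the point set $P$. Take pairwise
disjoint closed disks $D_p$ centered at the points $p\in P$, small enough for the following to
hold in all these drawings. Each edge incident to $p$ meets $D_p$ in an initial subarc and
meets its boundary once, and no other edge meets $D_p$. This is possible because the edges are
semialgebraic. On the boundary of $D_p$, choose an arc $I_p$ that no edge of any of the drawings
meets. Fix points $p_1,\dots,p_n$ on $I_p$ in counterclockwise order.

Let $G$ be a drawable graph, and let $F$ consist of a spanning tree of each component of $G$.
Suppose that $p$ has degree $\delta$ in $F$. Its edges in $F$ leave $D_p$ at points
$z_1,\dots,z_\delta$, listed clockwise starting from $I_p$. Replace the part of the $i$th edge
inside $D_p$ by the chord $z_ip_i$. These chords are nested, hence disjoint. Doing this at every
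vertex turns $F$ into a $(\Gamma,t+2)$-drawable perfect matching on fewer than $2n$ points.

The vertex set of this matching depends only on the degree sequence of $F$, for which there are at
most $\binom{3n}n\le8^n$ choices. For each choice, Theorem~\ref{thm:match} allows $O(tv)^n$
matchings. The matching determines $F$, together with the cyclic order of the edges of $F$ around
each vertex.

It remains to recover $G$. Cut the sphere open along a tree of $F$ with $s\ge2$ vertices. The
result is a disk with $2s-2$ corners on its boundary, and the sequence of vertices at these
corners is determined by the cyclic orders. The other edges of this component of $G$ are
non-crossing chords between corners. A polygon with $N$ corners has at most $4^N$
triangulations, each with at most $2N$ edges, and so at most $16^N$ sets of non-crossing chords
and sides. Over all components this leaves at most $16^{2n}$ choices for $G$. The product of the
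three bounds is $O(tv)^n$.
\end{proof}

\section{Algebraic arcs}

\begin{theorem}\label{thm:main}
Let $n,t,d\ge1$.
\begin{itemize}
\item[{\rm(i)}] We have $\pg_{t,d}(n)=\Theta(\min\{n,td^2\})^n$. In particular, on any $n$ points
only $2^{O(n)}$ graphs have a non-crossing drawing with circular arcs.
\item[{\rm(ii)}] On every set of $n$ points with distinct $x$-coordinates,
$\Theta(\min\{n,td\})^n$ graphs have a non-crossing drawing in which each edge consists of at most
$t$ graphs of polynomials of degree at most $d$.
\end{itemize}
\end{theorem}

Only the dimensions of the two families remain to be bounded. The sign of a polynomial does not
determine the shadow of an arc of its zero set, so counting coefficients is not enough. We use
polynomial partitioning, in the way it was used for spanning trees with low crossing number
in~\cite{KMS12}.

\begin{lemma}\label{lem:alg}
The family of all arcs that lie on algebraic curves of degree at most $d$ is admissible and has
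dimension $O(d^2)$.
\end{lemma}
\begin{proof}
Admissibility is clear. Let a set $Q$ of $q$ points be shattered by the shadows of finitely many
of these arcs. We may assume that $q$ exceeds a large constant. Replace each $p\in Q$ by $p^+$.
Now no point lies on one of the arcs, or on a vertical line through an endpoint of one.
By (a), small motions of the points and small translations of the arcs do not change which
points lie in which shadows.

Let $r=\lfloor c\sqrt q\rfloor$ for a small constant $c>0$. Perturb $Q$ so that no curve of degree
at most $r$ passes through $\binom{r+2}2$ of its points, and take $g$ as in (F4). If $c$ is small,
then $g$ vanishes on at most $q/4$ points of $Q$, and $\{g\ne0\}$ has at most $q/4$ components.
Call a component {\em rich} if it contains at least two points of $Q$. At least $q/2$ points lie in
rich components, and each component contains $O(1)$ points. So there are $\Omega(q)$ rich
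components.

Select one point from each rich component, and let $\alpha$ be an arc whose shadow contains
exactly the selected points of $Q$. After a small generic translation of $\alpha$, neither the
curve containing $\alpha$ nor the vertical lines through its endpoints have a component in common
with the curve $g=0$. By B\'ezout's theorem, $\alpha$ meets at most $dr+1$ components of
$\{g\ne0\}$, and each of the two lines meets at most $r+1$. But every rich component contains a
point in the shadow and a point outside it. By (a), it meets $\alpha$ or one of the lines. Hence
$(d+2)r+3=\Omega(q)$, which gives $q=O(d^2)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The lower bounds are Theorem~\ref{thm:lower} and the remark after it, and the upper bound
$O(n)^n$ holds for all labeled planar graphs. The bound $O(td^2)^n$ in (i) follows from
Theorem~\ref{thm:graphs} and Lemma~\ref{lem:alg}.

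For (ii), the graphs of polynomials of degree at most $d$ over intervals form, with the vertical
segments, an admissible family. Suppose that its shadows shatter $q\ge4$ points. Perturb them as
in Lemma~\ref{lem:alg}, so that they also have distinct $x$-coordinates. Take two subsets that
both contain the leftmost and the rightmost point, and that contain the other points alternately.
The two corresponding arcs span the $x$-range of the points, and the difference of their
polynomials changes sign at least $q-3$ times. Thus $q\le d+3$, and Theorem~\ref{thm:graphs}
applies with $v\le d+3$. \qed

\medskip
Our bound for matchings gives a counterpart, for curves, of the lower bounds on the number of
bends in~\cite{PW01,G14}.

\begin{corollary}
There is a constant $c>0$ with the following property. If $n$ is even and $td^2\le cn$, then on any
$n$ points at most a $2^{-n}$ fraction of the perfect matchings can be drawn without crossings
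using $t$ algebraic arcs of degree at most $d$ per edge. If $td^2\ge2n$, then on some $n$ points
all perfect matchings can be drawn in this way.
\end{corollary}
\begin{proof}
There are $(n-1)!!\ge(n/e)^{n/2}$ perfect matchings. By Theorem~\ref{thm:match} and
Lemma~\ref{lem:alg}, only $O(td^2)^{n/2}$ of them are drawable. For the second statement, draw the
matching with horizontal segments at distinct heights. Then transfer it to the points $(i,i^d)$
as in the proof of Theorem~\ref{thm:lower}, which is possible since $n\le td(d+1)/2$.
\end{proof}

\section{Conclusion}

We end with three problems.

\smallskip
1. Our proof gives a very large base for circular arcs. What is the true base, and how far is it
from the base for straight edges?

\smallskip
2. A B\'ezier curve of degree $d$ is algebraic of degree at most $d$, but it has only $O(d)$
parameters. For $d^2\le n$, Theorem~\ref{thm:main} places the maximum number of non-crossing graphs
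with one such curve per edge between $\Omega(d)^n$ and $O(d^2)^n$. Is the lower bound tight?

\smallskip
3. We have counted edge sets. A single graph may have many drawings that are not isotopic relative
to $P$. How does the number of isotopy classes of non-crossing drawings grow with $n$, $t$, and $d$?

\begin{thebibliography}{99}

\bibitem{AHW19} A. Adamaszek, S. Har-Peled, and A. Wiese,
Approximation schemes for independent set and sparse subsets of polygons,
\emph{J. ACM} {\bf 66(4)} (2019), Article 29.

\bibitem{ACNS82} M. Ajtai, V. Chv\'atal, M. Newborn, and E. Szemer\'edi,
Crossing-free subgraphs,
\emph{Annals of Discrete Mathematics} {\bf 12} (1982), 9--12.

\bibitem{ABF02} J. Alber, H. L. Bodlaender, H. Fernau, T. Kloks, and R. Niedermeier,
Fixed parameter algorithms for dominating set and related problems on planar graphs,
\emph{Algorithmica} {\bf 33} (2002), 461--493.

\bibitem{EEK07} A. Efrat, C. Erten, and S. G. Kobourov,
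Fixed-location circular arc drawing of planar graphs,
\emph{J. Graph Algorithms Appl.} {\bf 11(1)} (2007), 145--164.

\bibitem{FT17} A. Francke and Cs. D. T\'oth,
A census of plane graphs with polyline edges,
\emph{SIAM J. Discrete Math.} {\bf 31(2)} (2017), 1174--1195.

\bibitem{GSS26} R. Gabrielsson, A. Sheffer, and P. Sober\'on,
Constrained Delaunay charging schemes for plane graphs, arXiv:2612.43708.

\bibitem{G12} T. Gordon,
Simultaneous embeddings with vertices mapping to pre-specified points, arXiv:1206.0514.

\bibitem{G14} T. Gordon,
The minimum bends in a polyline drawing with fixed vertex locations, arXiv:1406.3860.

\bibitem{GK15} L. Guth and N. H. Katz,
On the Erd\H{o}s distinct distances problem in the plane,
\emph{Annals of Mathematics} {\bf 181} (2015), 155--190.

\bibitem{HW87} D. Haussler and E. Welzl,
$\eps$-nets and simplex range queries,
\emph{Discrete Comput. Geom.} {\bf 2} (1987), 127--151.

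\bibitem{KMS12} H. Kaplan, J. Matou\v{s}ek, and M. Sharir,
Simple proofs of classical theorems in discrete geometry via the Guth--Katz polynomial
partitioning technique,
\emph{Discrete Comput. Geom.} {\bf 48} (2012), 499--517.

\bibitem{KLS18} M. Karpinski, A. Lingas, and D. Sledneu,
A QPTAS for the base of the number of crossing-free structures on a planar point set,
\emph{Theoretical Computer Science} {\bf 711} (2018), 56--65.

\bibitem{MSTW26} Z. Ma, A. Sheffer, O. S. Ta\c{s}k{\i}n, and Y. Wu,
Plane spanning trees via constrained Delaunay triangulations, arXiv:2612.46888.

\bibitem{PW01} J. Pach and R. Wenger,
Embedding planar graphs at fixed vertex locations,
\emph{Graphs and Combinatorics} {\bf 17} (2001), 717--728.

\bibitem{RS86} N. Robertson and P. D. Seymour,
Graph minors. II. Algorithmic aspects of tree-width,
\emph{J. Algorithms} {\bf 7} (1986), 309--322.

\bibitem{RW23} D. Rutschmann and M. Wettstein,
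Chains, Koch chains, and point sets with many triangulations,
\emph{J. ACM} {\bf 70(3)} (2023), Article 18.

\bibitem{S72} N. Sauer,
On the density of families of sets,
\emph{J. Combin. Theory Ser. A} {\bf 13} (1972), 145--147.

\bibitem{SW06} M. Sharir and E. Welzl,
On the number of crossing-free matchings, cycles, and partitions,
\emph{SIAM J. Comput.} {\bf 36(3)} (2006), 695--720.

\bibitem{T84} G. Tur\'an,
On the succinct representation of graphs,
\emph{Discrete Applied Mathematics} {\bf 8} (1984), 289--294.

\end{thebibliography}
\end{document}
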